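# A short proof of the Cantero Morán–Silvero theorems on almost-extreme Khovanov spectra

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let $D$ be an oriented link diagram in $S^2$ with $n$ ordered crossings. In the all-1 resolution, each crossing leaves a *chord*. It is a *monochord* if both ends lie on one circle, and a *bichord* otherwise. Two monochords form an *alternating pair* if their ends alternate along a circle. The diagram is *1-adequate* if it has no monochord.

The Khovanov spectrum of Lipshitz and Sarkar [LS] is the realization of a functor from the cube to the Burnside 2-category [LLS1, LLS2]. In the extreme quantum grading it is described by an independence complex [GMS, CS0]. Let $F$ be the functor in the next, *almost-extreme*, grading. Przytycki and Silvero [PS] computed its realization for 1-adequate diagrams; see [Ma] for reduced and odd versions. Beyond that case, Cantero Morán and Silvero [CS] constructed a functor $M$ and a natural transformation $\gamma\colon M\to F$, and proved two main theorems.

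- **A.** The map $\gamma$ is a homology isomorphism, so $M$ and $F$ have equivalent realizations.
- **B.** If there is no alternating pair, then $M$ gives an augmented pointed semi-simplicial set. If in addition $D$ is not 1-adequate, the realization of $M$ is a wedge of spheres.

The original proofs are the only ones I know. The proof of A analyses cycles in state graphs, introduces "ladybug sets" with two families of bijections, and checks the coherence of $M$ and $\gamma$ case by case. The proof of B uses three skein sequences, reductions to "simple" and "super-simple" diagrams, and a further case analysis.

This paper proves both theorems in full, including the construction of $M$ and $\gamma$. Three things are new.

1. **A formal proof of A.** An arrow of $M$ is defined as a family of arrows of $F$, so coherence is inherited from $F$. The ladybug matching never appears.
2. **A direct proof of B.** One cancellation lemma, applied three times, reduces the chain complex to independence complexes of explicit graphs. A count around an annulus shows that each graph has at most one cycle.
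3. **A sharper conclusion.** All the spheres have the same dimension, and a formula gives their dimension and number.

The generators of $M$, the formula for $\gamma$, and the decomposition in Step 1 of §4 are ideas from [CS]. No result of [CS] is assumed. Apart from standard algebraic topology, we use only the foundational facts (K1) and (K2) below.

## 2. Setting

**States.** A state is the set $S$ of crossings that receive the 0-smoothing. Let $Z(S)$ be its set of circles, and put $V=Z(\emptyset)$. Adding a chord to $S$ performs surgery along it, which either splits a circle or merges two. In whatever order the chords of $S$ are added, the number of merges is
$$\Phi(S)=\tfrac12\bigl(|V|+|S|-|Z(S)|\bigr).$$
We regard a circle as the set of edges of $D$ along which it runs. Thus, if $S\subseteq T$ and $\Phi(T)=0$, the partition $Z(T)$ refines $Z(S)$.

**Burnside cubes.** A *Burnside cube* $G$ is a strictly unitary lax 2-functor from the cube of subsets of a finite set to the Burnside 2-category [LLS2, Definition 4.1]. Call the elements of its spans *arrows*. The definition then says exactly that $G$ is a finite category, with objects partitioned into sets $G(S)$, such that:

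- arrows from $G(S)$ to $G(T)$ exist only if $S\subseteq T$, and are identities if $S=T$;
- for $S\subseteq T\subseteq U$, every arrow from $G(S)$ to $G(U)$ factors uniquely through $G(T)$.

Indeed, the structure 2-isomorphisms give the composition, their coherence is associativity, and their invertibility is unique factorization. Such categories are known as discrete Conduché fibrations [J].

A *natural transformation* $G\to G'$ is a Burnside cube with one more coordinate, whose two faces in that direction are $G$ and $G'$.

The chain complex $C_*(G)$ has the objects of $G$ as a basis, with $G(S)$ in degree $n-|S|$. Its differential counts arrows over the edges of the cube, with signs that make every square anticommute.

We use the following from [LLS1, LLS2].

**(K1)** A Burnside cube $G$ has a realization $\operatorname{Tot}G$, a finite spectrum with cellular chain complex $C_*(G)$. A natural transformation induces a map of spectra realizing its chain map.

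**(K2)** The almost-extreme Khovanov spectrum is $\Sigma^{-n_-}\operatorname{Tot}F$, where $n_-$ is the number of negative crossings and $F$ is a Burnside cube with
$$F(S)=\begin{cases}Z(S)&\text{if }\Phi(S)=0,\\ \{*_S\}&\text{if }\Phi(S)=1,\\ \emptyset&\text{if }\Phi(S)\ge2.\end{cases}$$
Over an edge $S\subset T$ of the cube, its arrows are the following, each occurring once:

- $x\to y$, if $\Phi(T)=0$ and $y\subseteq x$;
- $x\to *_T$, if $\Phi(S)=0$, $\Phi(T)=1$ and $x$ is one of the two merged circles;
- $*_S\to *_T$, if $\Phi(S)=\Phi(T)=1$.

This is the definition of the Khovanov functor in grading $j_{\max}-2$. A labelling of $Z(S)$ with $k$ minus signs has quantum grading $j_{\max}-2\Phi(S)-2k$. The object $x\in Z(S)$ is the labelling whose only minus sign is on $x$, and $*_S$ is the all-plus labelling.

## 3. The functor $M$

In this section $D$ is arbitrary. For $v\in V$ put $c_v=v$. For each monochord $e$, choose one of the two circles of $Z(\{e\})$ created by surgery on $e$, and call it $c_e$. Define sets of symbols
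$$M(S)=\begin{cases}\{a_S: a\in V\sqcup S\}&\text{if }\Phi(S)=0,\\ \{\langle S\rangle\}&\text{if }\Phi(S)=1,\\ \emptyset&\text{if }\Phi(S)\ge2.\end{cases}$$
Give each element of $M(S)\sqcup F(S)$ a *support* in $F(S)$:
$$[a_S]=\{x\in Z(S):x\subseteq c_a\},\qquad [\langle S\rangle]=\{*_S\},\qquad [x]=\{x\}\ \text{ for }x\in F(S).$$

**Theorem A.** *There are a Burnside cube $M$ with these objects and a natural transformation $\gamma\colon M\to F$ with the following properties.*

- **(M1)** *If $S\subseteq T$ and $\Phi(T)=0$, the arrows from $M(S)$ to $M(T)$ consist of one arrow $a_S\to a_T$ for each $a\in V\sqcup S$.*
- **(M2)** *The arrows from $M(S)$ to $F(S)$ consist of one arrow $\xi\to x$ for each $\xi\in M(S)$ and each $x\in[\xi]$.*

*These properties determine $(M,\gamma)$ up to renaming arrows. The chain map $\gamma_*\colon C_*(M)\to C_*(F)$ is an isomorphism, and hence $\operatorname{Tot}M\simeq\operatorname{Tot}F$.*

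To compare with [CS], let $\Phi(S)=0$ and consider the graph with vertices $Z(S)$ and one edge for each crossing in $S$. Each split expands a vertex into an edge. So this graph is a forest, its components are the sets $[v_S]$, and $[e_S]$ is the part of a tree on one side of the edge $e$, denoted $e_+$ in [CS]. Thus (M1) and (M2) are among the defining formulas of [CS, §5.2]. By uniqueness, the pair in Theorem A is the pair considered there.

*Proof.* Let $S\subseteq T$ and $\Phi(T)=0$. By (K2) and unique factorization, each $y\in F(T)$ receives exactly one arrow from $F(S)$. Its source is the circle $\bar y$ containing $y$. For $a\in V\sqcup S$, the set $c_a$ is a union of circles of $Z(S)$, so
$$y\in[a_T]\iff \bar y\in[a_S].\tag{1}$$

**Existence.** We build a category $H$ over the $(n+1)$-cube, with the sets $M(S)$ on its first face and the sets $F(S)$ on its second. Suppose the vertex of $\xi$ precedes or equals the vertex of $\eta$.

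> An arrow $\xi\to\eta$ is a family $(f_y)_{y\in[\eta]}$, where $f_y$ is an arrow of $F$ from some element of $[\xi]$ to $y$. If $\eta=a_T$, we also require that $\xi=a_S$ with the same label $a$.

Compose by $(g\circ f)_z=g_z\circ f_y$, where $y$ is the source of $g_z$. This is associative and unital because composition in $F$ is. The second face of $H$ is $F$, and (M2) holds by definition. Property (M1) follows from (1). Over a single vertex there are only identities.

It remains to factor an arrow $f\colon\xi\to\zeta$ uniquely through an intermediate vertex.

Suppose that this vertex carries $M(T)$ with $\Phi(T)=0$. Then $\xi=a_S$ for some $a$ and $S$, and the first factor must be the unique arrow $a_S\to a_T$. Each $f_z$ factors uniquely in $F$ as $\bar y\to y\to z$ with $y\in F(T)$, and $y\in[a_T]$ by (1). These arrows $y\to z$ form the unique second factor.

For any other intermediate vertex, the objects over it and over all later vertices correspond, through their singleton supports, to the objects of $F$. So $f$ is a single arrow of $F$, and its factorizations in $H$ are its factorizations in $F$. Hence $H$ is a Burnside cube, and it defines both $M$ and $\gamma$.

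**Uniqueness.** Let $H'$ be another such natural transformation. Given $g\colon\xi\to\eta$ in $H'$ and $y\in[\eta]$, property (M2) lets us factor the composite $\xi\to\eta\to y$ uniquely as
$$\xi\longrightarrow x\xrightarrow{\ f_y\ }y,\qquad x\in[\xi].$$
By uniqueness of these factorizations, $g\mapsto(f_y)$ is a functor $H'\to H$. We check that it is bijective on arrows $\xi\to\eta$. For $\eta=a_T$, this is (M1). For $\eta$ in $F$, it is the factorization just displayed. The case $\eta=\langle T\rangle$ reduces to $\eta=*_T$, by unique factorization through $M(T)$.

**The chain isomorphism.** By (M2), $\gamma_*\xi=\sum_{x\in[\xi]}x$. We must show that these sums, for $\xi\in M(T)$, form a basis of $\mathbb ZF(T)$. This is clear if $\Phi(T)\geq1$ or $T=\emptyset$.

Otherwise write $T=S\sqcup\{e\}$, and let $z,z'\in Z(T)$ be the circles created by surgery on $e$. The edge map $\mathbb ZF(S)\to\mathbb ZF(T)$ is injective, and its image consists of the vectors with equal coefficients at $z$ and $z'$. By induction and (1), the vectors $\gamma_*a_T$ with $a\ne e$ form a basis of this image.

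The circles $z,z'$ contain the two strands of the 0-smoothing at $e$, and exactly one of these strands lies on $c_e$. So the coefficients of $\gamma_*e_T$ at $z$ and $z'$ differ by $1$, and this vector completes the basis.

The equivalence of spectra follows from (K1) and Whitehead's theorem. ∎

The construction also gives the arrows of $M$ over an edge $S\subset T=S\sqcup\{b\}$ with $\Phi(T)=1$:

- **(M3)** If $\Phi(S)=1$, there is one arrow $\langle S\rangle\to\langle T\rangle$. If $\Phi(S)=0$, there is one arrow $a_S\to\langle T\rangle$ for each end of $b$ on $c_a$.

## 4. Diagrams without alternating pairs

From now on there is no alternating pair. Let $N$ be the set of monochords.

A monochord cuts its circle into two open arcs, its *sides*. It *separates* a set $U$ of bichords if each side contains an end of a chord of $U$. An *ear* is a side containing no end of a monochord. Distinct ears are disjoint. Let $L$ be the set of ears, and put $\ell=|L|$. A bichord *meets* the ears on which it ends; there are at most two.

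A *bundle* is a nonempty set consisting of all bichords that join two given circles. Let $\mathcal P$ be the set of bundles in which every chord meets an ear. For $P\in\mathcal P$, define a simple graph $\Gamma_P$ in two steps:

1. Take vertex set $L$, and join two ears if some chord of $P$ meets both.
2. Delete every ear that is the only ear met by some chord of $P$.

Write $\operatorname{Ind}\Gamma$ for the simplicial complex of independent sets of a graph $\Gamma$. If $\Gamma$ has no vertices, this is $S^{-1}$, with reduced homology $\mathbb Z$ in degree $-1$. An empty wedge is a point.

**Theorem B.** *Suppose that the all-1 resolution of $D$ has no alternating pair.*

*(i) The functor $M$ factors through pointed sets, and so gives an augmented pointed semi-simplicial set $\Lambda M$.*

*(ii) If $D$ is not 1-adequate, then $\operatorname{Tot}M$ is homotopy equivalent to a wedge of spheres, all of the same dimension. So is the realization of $\Lambda M$ as a space. If $|N|\ge2$, then*
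$$H_i(\operatorname{Tot}M)\cong\bigoplus_{P\in\mathcal P}\widetilde H_{i-n+\ell-1}(\operatorname{Ind}\Gamma_P).$$
*If $|N|=1$ and the monochord separates exactly $k$ bundles, then $\operatorname{Tot}M\simeq S^{n-1}$ for $k=0$, and $\operatorname{Tot}M\simeq\bigvee_{k-1}S^{n-2}$ for $k\geq1$.*

### The states, and the proof of (i)

**Lemma 1.** *We have $\Phi(S)=0$ if and only if $S\subseteq N$. We have $\Phi(S)=1$ if and only if, for some bundle $P$, the state $S$ belongs to*
$$\mathcal A_P=\{T\cup U:\ T\subseteq N,\ \emptyset\ne U\subseteq P,\ \text{no chord of }T\text{ separates }U\}.$$

*Proof.* Surgery on a monochord closes each of its sides into a circle. The other monochords remain monochords and still do not alternate. By induction, $\Phi(T)=0$ for $T\subseteq N$, and two points of a circle of $V$ remain on one circle of $Z(T)$ exactly when no chord of $T$ has them on opposite sides.

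Now add a nonempty set $U$ of bichords. If two of them join different pairs of circles of $Z(T)$, they cause two merges. Otherwise they all cross the annulus between the same two circles, and cut it into $|U|$ discs. Surgery replaces the two circles by the boundaries of these discs, so $\Phi(T\cup U)=1$. This second case occurs exactly when $U$ lies in one bundle and no chord of $T$ separates it. ∎

*Proof of Theorem B(i).* If $\Phi(S)=0$ and $\Phi(S\cup\{b\})=1$, then $b$ is a bichord by Lemma 1. Each $c_a$ lies in one circle of $V$, so it carries at most one end of $b$. By (M1) and (M3), at most one arrow leaves each object over each edge of the cube. Thus $M$ is a cube of partial functions, that is, of pointed sets $M(S)_+$.

Put $(\Lambda M)_p=\bigvee_{n-|S|=p+1}M(S)_+$ for $p\ge-1$. The $i$th face map adds to $S$ the $i$th crossing outside $S$, counting from $0$. Functoriality gives the face identities. ∎

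### Two lemmas for (ii)

A family $\mathcal A$ of subsets of a finite set is *convex* if it contains every set lying between two of its members. Let $K(\mathcal A)$ be the cochain complex with basis $\mathcal A$, graded by cardinality, with differential
$$dS=\sum_{x\notin S,\ S\cup\{x\}\in\mathcal A}\pm\,(S\cup\{x\}).$$
The signs make every square of the full cube anticommute. Any two such choices differ by changing signs of basis elements, since the cube is simply connected. The complex of a full cube of positive dimension is acyclic, being the cone of an isomorphism.

**Lemma 2 (cancellation).** *Let $X,Y$ be disjoint finite sets, and let $\mathcal Y$ be an upward closed family of subsets of $Y$. For $U\in\mathcal Y$ let $X_U\subseteq X$, with $X_{U'}\subseteq X_U$ whenever $U\subseteq U'$. Then the inclusion*
$$K(\{U\in\mathcal Y:X_U=\emptyset\})\ \subseteq\ K(\{T\cup U:U\in\mathcal Y,\ T\subseteq X_U\})$$
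*is a quasi-isomorphism.*

*Proof.* Monotonicity shows that both families are convex and that the first spans a subcomplex. Filter the quotient by $|U|$. Each graded piece is a direct sum of full cubes on nonempty sets $X_U$, so it is acyclic. ∎

**Lemma 3.** *For $P\in\mathcal P$, the complex $\operatorname{Ind}\Gamma_P$ is homotopy equivalent to a point, a sphere, or a wedge of two spheres of the same dimension.*

*Proof.* We first show that every nonempty subgraph of $\Gamma_P$ with all degrees at least $2$ is a cycle. Suppose it has $s$ vertices and $t$ edges, so that $t\ge s$. Choose one chord of $P$ for each edge. These chords are disjoint arcs across an annulus, so they occur in the same cyclic order on both boundary circles.

Go once around the annulus, stepping from each chosen chord to the next. At each of the $t$ steps we leave at least one of the two current ears, because the edges are distinct. Each of the $s$ ears is left at most once, because it is an arc. Hence $t=s$, all degrees are $2$, and each step leaves exactly one ear. Consecutive edges therefore share a vertex. The subgraph is connected, so it is a cycle.

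The rest is the standard computation for paths and cycles (cf. [Ko]). For a vertex $y$ of a graph $G$, let $G_y$ be $G$ with $y$ and its neighbours deleted. Then $\operatorname{Ind}G$ is the mapping cone of
$$\operatorname{Ind}G_y\hookrightarrow\operatorname{Ind}(G-y).\tag{2}$$
If $G$ has an isolated vertex, $\operatorname{Ind}G$ is a cone. If some vertex has $y$ as its only neighbour, it is isolated in $G-y$, so $\operatorname{Ind}G\simeq\Sigma\operatorname{Ind}G_y$. These two rules reduce the claim for $\Gamma_P$ to the empty graph, which gives $S^{-1}$, or to a cycle.

For a path with $r$ vertices, the same rules give a point if $r=3q+1$, and $S^{q-1}$ if $r=3q-1$ or $r=3q$. For a cycle with $r$ vertices, the graphs in (2) are paths with $r-3$ and $r-1$ vertices. If $3\nmid r$, one gives a point and the other a sphere, so the mapping cone is a sphere. If $r=3q$, we get the cone of a map $S^{q-2}\to S^{q-1}$, which is $S^{q-1}\vee S^{q-1}$. ∎

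### Proof of Theorem B(ii)

Assume $N\ne\emptyset$. Let $C$ be $C_*(M)$ regraded by $|S|$, so that $H^p(C)=H_{n-p}(\operatorname{Tot}M)$.

**Step 1: decomposition.** By Lemma 1 and (M3), the generators $\langle S\rangle$ span the subcomplex
$$C'=\bigoplus_{\text{bundles }P}K(\mathcal A_P).$$
By (M1), the quotient $C/C'$ is a direct sum of full cubes. There is a cube $\{v_S:S\subseteq N\}$ for each $v\in V$, and a cube $\{e_S:e\in S\subseteq N\}$ for each $e\in N$. So $C/C'$ is acyclic if $|N|\ge2$. If $N=\{e\}$, its cohomology is $\mathbb Z$ in degree $1$, generated by $e_{\{e\}}$.

**Step 2: three cancellations.** Every side contains an ear. Indeed, if a side contains one end of a monochord, it contains both ends, and hence contains a smaller side. It follows that a set $U$ of bichords is separated by every monochord if and only if it meets every ear. Such a set is nonempty.

Fix a bundle $P$. Apply Lemma 2 to $\mathcal A_P$, taking for $X_U$ the set of monochords that do not separate $U$. This gives
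$$K(\mathcal A_P)\simeq K(\mathcal U),\qquad \mathcal U=\{U\subseteq P:U\text{ meets every ear}\}.$$

Next consider the family
$$\mathcal B=\{A\sqcup U:\ A\subseteq L,\ U\subseteq P,\ \text{no chord of }U\text{ meets an ear of }A\}.$$
Lemma 2 applies to it in two ways, as in Dowker's theorem [Do] (compare [Cs]). With $X=L$ and $Y=P$, it gives $K(\mathcal B)\simeq K(\mathcal U)$. With $X=P$ and $Y=L$, it gives
$$K(\mathcal B)\simeq K(\mathcal W),\qquad\mathcal W=\{A\subseteq L:\text{every chord of }P\text{ meets an ear of }A\}.$$

If $P\notin\mathcal P$, then $\mathcal W$ is empty. If $P\in\mathcal P$, then $A\in\mathcal W$ exactly when $L\setminus A$ is an independent set of $\Gamma_P$. Taking complements identifies $K(\mathcal W)$ with the augmented simplicial chain complex of $\operatorname{Ind}\Gamma_P$. Therefore
$$H^p(C')\cong\bigoplus_{P\in\mathcal P}\widetilde H_{\ell-p-1}(\operatorname{Ind}\Gamma_P).\tag{3}$$

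**Step 3: a single degree.** An ear not met by $P$ is an isolated vertex of $\Gamma_P$. So only bundles that meet every ear contribute to (3).

If the ears lie on more than one circle, at most one bundle meets them all, and Lemma 3 applies to it. If the ears lie on one circle, each bichord meets at most one ear. Each contributing $\Gamma_P$ then has no vertices, and contributes $\mathbb Z$ in degree $p=\ell$.

In both cases $H^*(C')$ is free and concentrated in one degree. For $|N|\ge2$, Step 1 gives $H^*(C)\cong H^*(C')$, and (3) is the stated formula.

**Step 4: one monochord.** Let $N=\{e\}$. The ears are the two sides of $e$, and the contributing bundles are the $k$ bundles that $e$ separates. So $H^p(C)=0$ for $p\ne1,2$, and there is an exact sequence
$$0\to H^1(C)\to\mathbb Z\xrightarrow{\ \delta\ }\mathbb Z^k\to H^2(C)\to0,$$
where $\delta(1)$ is the class of $d\,e_{\{e\}}$ in $H^2(C')$. If $k=0$, then $H^*(C)$ is $\mathbb Z$ in degree $1$.

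If $k\ge1$, choose $b,b'$ in one bundle such that $b$ ends on $c_e$ and $b'$ does not. All three two-element subsets of $W=\{e,b,b'\}$ have $\Phi=1$. Define a linear form $\varphi$ on the degree-2 part of $C'$ by sending $\langle S\rangle$ to the sign of the cube edge $S\to W$ if $S\subset W$, and to $0$ otherwise.

Since squares anticommute, $\varphi$ vanishes on the coboundaries of $C'$. By (M3), $d\,e_{\{e\}}$ has coefficient $\pm1$ at $\langle\{e,b\}\rangle$ and $0$ at $\langle\{e,b'\}\rangle$. Hence $\varphi(\delta(1))=\pm1$. So $\delta$ is split injective, and $H^*(C)$ is $\mathbb Z^{k-1}$ in degree $2$.

**Step 5: spheres.** In every case the homology of the finite spectrum $\operatorname{Tot}M$ is free and concentrated in one degree. By the Hurewicz theorem, a basis is represented by maps from spheres. By Whitehead's theorem, the wedge of these maps is an equivalence.

Finally, the realization of $\Lambda M$ as a space is the mapping cone of the augmentation $|\Lambda M|\to(\Lambda M)_{-1}$. Its reduced cellular chain complex is $C_*(M)$. As $(\Lambda M)_{-1}$ is discrete, this cone is equivalent to the wedge of the unreduced suspensions of the fibres. It is therefore equivalent to a wedge of copies of $S^0$, copies of $S^1$, and a simply connected complex. The same Hurewicz–Whitehead argument applies to the last summand. ∎

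**Example.** The last family treated in [CS, §8] has $2r$ monochords and $2r$ bichords. For $r\ge2$ it has $\ell=2r$ ears and one bundle, whose graph is the cycle $C_{2r}$. Theorem B gives $\operatorname{Tot}M\simeq\Sigma^{2r+1}\Sigma^\infty\operatorname{Ind}C_{2r}$. This agrees with the computation there, which is stated for $\Sigma^{-1}\operatorname{Tot}M$.
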